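\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\AD}{\mathrm{AD}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\Cusps}{\mathrm{Cusps}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\prjt}{\mathrm{pr}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\univ}{\mathrm{un}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\frn}{\mathfrak{n}}
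\newcommand{\vep}{\varepsilon}

\begin{document}

\title[A short proof of autoduality]{A short proof of Hattori's theorem on autoduality of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a Drinfeld $\bF_q[t]$-module of rank two with a $\Gamma_1^\Delta(\frn)$-structure. Hattori proved that $E$ is isomorphic to its Taguchi dual, and that the resulting Hodge filtration, Kodaira--Spencer isomorphism and de Rham pairing extend to the compactified modular curve. In this paper, we give a short algebraic proof. One identity for a $2\times 2$ determinant of torsion points yields both the autoduality and the double poles of the Kodaira--Spencer map at the cusps. The other assertions follow from an explicit splitting of the de Rham sheaf.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Let $\bF_q$ be a finite field of characteristic $p$ and put $A=\bF_q[t]$. Fix a monic polynomial $\frn\in A$ divisible by a prime whose degree is coprime to $q-1$, and a subgroup $\Delta$ with
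\begin{equation}\label{EqnDelta}
(A/(\frn))^\times=\bF_q^\times\times\Delta.
\end{equation}
Fix also an excellent regular domain $R$ over $A[1/\frn]$.

A Drinfeld module $E$ of rank two has a dual $E^D$, introduced by Taguchi \cite{Tag}. Unlike an elliptic curve, $E$ need not be isomorphic to its dual. Both of them therefore occur in Gekeler's de Rham theory \cite{Gek_dR}: the Hodge filtration is
\begin{equation}\label{EqnHodge}
0\longrightarrow\omega_E\overset{i}{\longrightarrow}\cH_\dR(E)\overset{\pi}{\longrightarrow}\Lie(E^D)\longrightarrow 0,
\end{equation}
and the dual Kodaira--Spencer map $\KS^\vee$ is defined on $\omega_E\otimes\omega_{E^D}$.

Hattori \cite{Ha_AD} showed that the classical picture is restored at level $\Gamma_1^\Delta(\frn)$. Write $Y=Y_1^\Delta(\frn)_R$ for the modular curve of this level over $R$, $X$ for its compactification and $\Cusps$ for the boundary divisor. For the universal Drinfeld module $E_\univ$ over $Y$, put $\omega=\omega_{E_\univ}$ and $\cH=\cH_\dR(E_\univ)$. Let $\bar\omega$ and $\bar\cH$ be their extensions to $X$, whose definitions are recalled in \S\ref{SubsecCompact}. The purpose of this paper is to give a simpler proof of the following result \cite[Theorem 1.1]{Ha_AD}.

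\begin{thm}[Hattori]\label{ThmMain}
\leavevmode
\begin{enumerate}
\item (Theorem \ref{ThmAD}) Over any $A[1/\frn]$-scheme, a $\Gamma_1^\Delta(\frn)$-structure on a Drinfeld module $E$ of rank two determines an isomorphism of Drinfeld modules $\AD:E\to E^D$.
\item (Theorem \ref{ThmHodge}) The sequence (\ref{EqnHodge}) for $E_\univ$, with $\pi$ replaced by $\prjt=\Lie(\AD)^{-1}\circ\pi$, extends to an exact sequence of finite locally free $\cO_X$-modules
\[
0\longrightarrow\bar\omega\longrightarrow\bar\cH\longrightarrow\bar\omega^\vee\longrightarrow 0.
\]
\item (Theorem \ref{ThmKS}) The map $\kappa=\KS^\vee\circ(1\otimes(\AD^*)^{-1}):\omega^{\otimes 2}\to\Omega^1_{Y/R}$ extends to an isomorphism
\[
\bar\omega^{\otimes 2}\longrightarrow\Omega^1_{X/R}(2\Cusps).
\]
\item (Theorem \ref{ThmPair}) The sheaf $\bar\cH$ carries a perfect alternating $\cO_X$-bilinear form which, through the sequence in (2), induces the canonical pairing $\bar\omega\otimes\bar\omega^\vee\to\cO_X$.
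\end{enumerate}
\end{thm}

As observed in \cite[Remark 2.20]{Ha_HTT}, for (1) it suffices to find a $(q-1)$-st root $h$ of minus the discriminant. In \cite{Ha_AD}, the root is obtained from Gekeler's analytic $h$-function \cite{Gek_Coeff} by the $x$-expansion principle, and again from determinants of $\tau$-sheaves. The extensions to $X$ are made there by Beauville--Laszlo gluing. Part (3) further uses a reduction to $F$-finite base rings, Popescu's theorem, and a generator of $\Omega^1_{X/R}(2\Cusps)$ along the cusps, found in \cite[Theorem 6.3 (3)]{Ha_DMC} by describing the level structures on the Tate--Drinfeld module.

Our proof uses none of these tools. To an $\frn$-torsion point $P$ we attach a polynomial $F_P$ in $t$, taken modulo $\frn$, which solves a second order difference equation for the Frobenius $\sigma$. For a basis $P,Q$ of $E[\frn]$, the determinant
\[
W=F_P\,\sigma(F_Q)-\sigma(F_P)\,F_Q
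\]
solves a first order equation. Comparison with the Carlitz module shows that $W$ is a constant divided by $h$, and this constructs $h$. Near a cusp we can choose $F_P$ to be a unit. The same identity then says that $F_Q/F_P$ solves an Artin--Schreier equation with a simple pole at $h=0$. Such equations preserve double poles of differentials, and $\kappa$ is given near the cusp by $dh/h^2$. This proves (3) without classifying the cusps. Finally, $h$ splits the Hodge filtration and gives $\bar\cH=\bar\omega\oplus\bar\omega^\vee$, from which (2) and (4) are immediate. From the theory of the modular curve we use only the construction of the objects in the statement, which is also the starting point of \cite{Ha_AD}; see (C1) and (C2) in \S\ref{SubsecCompact}.

Several ingredients have appeared before. In the analytic setting, the $F_P$ are the remainders modulo $\frn$ of Anderson generating functions. Hu and Ou-Yang \cite{HO} showed that the top coefficient of $W$ is van der Heiden's Weil pairing \cite{vdH}. Proposition \ref{PropDet} is an algebraic counterpart of Pellarin's deformation of the Legendre relation \cite{Pel} and of Breuer's formula for the Weil pairing \cite[\S4]{Breuer}. Thus our proof of (1) is an explicit form of the Weil pairing idea in \cite[\S5.3]{Ha_AD}. The double poles are classical in the analytic theory \cite{Gek_DMC}, and the ramification of torsion fields is studied much more generally in \cite{AH,MP}. The basis of the de Rham module behind our splitting goes back to \cite{Gek_dR}, and an extension of $\cH$ at full level is constructed in \cite{GV}. Our contribution is to derive (1) and (3) from a single elementary identity, and to replace the gluing in (2) and (4) by the splitting.

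The paper is organized as follows. Section \ref{SecDM} fixes the definitions. In \S\ref{SecTorsion} we prove the determinant identity and apply it to ramification. Theorem \ref{ThmMain} is deduced in \S\ref{SecAD}.

\section{Drinfeld modules, their duals and their moduli}\label{SecDM}

\subsection{Drinfeld modules and level structures}\label{SubsecDM}

Let $S$ be a scheme over $A[1/\frn]$, and let $\theta$ be the image of $t$ in $\cO_S(S)$. A Drinfeld module of rank $r$ over $S$ is a line bundle $E$ with an $\bF_q$-linear action $\Phi=\Phi^E$ of $A$ of the following form. In a linear coordinate $z$ on $E$ over an affine open $\Spec(B)$, we have
\[
\Phi_t=\theta+a_1\tau+\cdots+a_r\tau^r\in B\{\tau\},\qquad a_r\in B^\times,
\]
where $\tau$ is the $q$-th power map. The sheaf $\omega_E$ of invariant differentials is generated by $dz$. Replacing $z$ by $uz$ replaces $a_j$ by $u^{1-q^j}a_j$. Hence $\alpha_j=a_j(dz)^{\otimes q^j-1}$ is a global section of $\omega_E^{\otimes q^j-1}$.

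The $A$-module scheme $E[\frn]$ is finite \'etale, and \'etale locally isomorphic to $(A/(\frn))^r$. The Carlitz module $C$ is given by $\Phi^C_t=\theta+\tau$.

\begin{dfn}[{\cite[\S3]{Ha_DMC}}]
For $E$ of rank two, a $\Gamma_1^\Delta(\frn)$-structure consists of an $A$-linear closed immersion $\lambda:C[\frn]\to E[\frn]$ and a section $\mu$ over $S$ of
\[
\underline{\mathrm{Isom}}_A\bigl(A/(\frn),\,E[\frn]/\Img(\lambda)\bigr)/\Delta.
\]
\end{dfn}

These structures are parametrized by a finite \'etale $S$-scheme, which is split when $C[\frn]$ and $E[\frn]$ are constant.

\subsection{The dual and the de Rham sheaf}\label{SubsecDual}

Let $E$ have rank two and a coordinate $z$ over $B$. We write out the definitions of \cite{Gek_dR,PapRam} (see \cite[\S2]{Ha_HTT} for general bases), identifying a biderivation with its value at $t$:
\begin{align*}
E^D(B)&=B\{\tau\}\tau\,/\,\{f\Phi_t^E-\Phi_t^Cf\mid f\in B\{\tau\}\},\\
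\cH_\dR(E)&=B\{\tau\}\tau\,/\,\{f\Phi_t^E-\theta f\mid f\in B\{\tau\}\tau\}.
\end{align*}
Since $a_2$ is a unit, cancelling leading terms shows that $\cH_\dR(E)$ is free on $\tau,\tau^2$, and that a class in $E^D(B)$ has a unique representative $z^*\tau$ with $z^*\in B$. In the coordinate $z^*$, left multiplication by $\Phi_t^C$ becomes Taguchi's formula
\begin{equation}\label{EqnDual}
\Phi_t^{E^D}=\theta-a_1a_2^{-1}\tau+a_2^{-q}\tau^2.
\end{equation}
The element $\tau\in\cH_\dR(E)$ is the class of the function $z^q$. So replacing $z$ by $uz$ multiplies it by $u^q$, and multiplies $z^*$ by $u^{-q}$.

The maps in (\ref{EqnHodge}) are defined by $i(dz)=\Phi_t^E-\theta$ and $\pi(\delta)=\vep\delta\in E^D(B[\vep])$, where $\vep^2=0$. Using $\pi\circ i=0$, we get
\[
i(dz)=a_1\tau+a_2\tau^2,\qquad \pi(\tau)=\frac{d}{dz^*},\qquad \pi(\tau^2)=-\frac{a_1}{a_2}\frac{d}{dz^*}.
\]
When $B$ is an $R$-algebra, the Gauss--Manin connection $\nabla$ differentiates the coefficients of $\tau$ and $\tau^2$. The map $\KS^\vee:\omega_E\otimes\omega_{E^D}\to\Omega^1_{B/R}$ is the one induced by $\pi\circ\nabla\circ i$. Therefore
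\begin{equation}\label{EqnKS}
\KS^\vee(dz\otimes dz^*)=da_1-a_1\frac{da_2}{a_2}.
\end{equation}

\subsection{The modular curve and its compactification}\label{SubsecCompact}

The objects $Y$, $X$, $\Cusps$ and $\bar\omega$ are constructed in \cite[\S\S3--6]{Ha_DMC}, with the following properties.

\begin{itemize}
\item[(C1)] The scheme $Y$ represents the functor of isomorphism classes of triples $(E,\lambda,\mu)$ over $R$-schemes. The scheme $X$ is the normalization of $\bP^1_R$ in $Y$ along $j=\alpha_1^{q+1}/\alpha_2$. Both are smooth of relative dimension one over $R$. The complement $\Cusps$ of $Y$ is the reduced locus $j=\infty$, and it is finite \'etale over $R$.
\item[(C2)] The Tate--Drinfeld module gives a flat morphism $\sT:\Spec(\sB)\to X$ whose image contains $\Cusps$. Here $\sB$ is a finite $R[[x]]$-algebra, integrally closed in $\sB[1/x]$, and $\sT^{-1}(Y)=\Spec(\sB[1/x])$. Over $\sB[1/x]$, the module $E_\univ$ has a standard coordinate $z$, in which
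\[
a_1\in 1+xR[[x]],\qquad a_2\in x^{q-1}R[[x]]^\times.
\]
The sheaf $\bar\omega$ is the invertible extension of $\omega$ with $\sT^*\bar\omega=\sB\,dz$.
\end{itemize}

The map $Y\sqcup\Spec(\sB)\to X$ is faithfully flat. Hence a locally free extension to $X$ of a sheaf on $Y$ is determined by its $\sB$-lattice, and a section extends if and only if its pull-back lies in that lattice. In particular,
\begin{equation}\label{EqnAlpha}
\text{$\alpha_1$ generates $\bar\omega^{\otimes q-1}$ in a neighborhood of $\Cusps$.}
\end{equation}
The extension $\bar\cH$ is specified in \cite[\S4.2]{Ha_AD} by the lattice
\begin{equation}\label{EqnLattice}
\sB\,i(dz)\oplus\sB\eta,\qquad \eta=-x^2\left(\frac{da_1}{dx}-\frac{a_1}{a_2}\frac{da_2}{dx}\right)\tau.
\end{equation}
We do not assume its existence, which will follow from Theorem \ref{ThmHodge}.

\section{Torsion points and difference equations}\label{SecTorsion}

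\subsection{A determinant identity}\label{SubsecDet}

For an $A[1/\frn]$-algebra $B$, put
\[
B_\frn=B\otimes_{\bF_q}A/(\frn)=B[t]/(\frn(t)).
\]
Here $t$ is a variable, distinct from $\theta\in B$, and $A$ acts on $B_\frn$ through $t$. Let $\sigma$ be the endomorphism of $B_\frn$ which fixes $t$ and is the $q$-th power map on $B$. A solution of $c^q=c$ in $B$ is a locally constant function $\Spec(B)\to\bF_q$. Thus the fixed points of $\sigma$ are the locally constant functions with values in $A/(\frn)$.

Put $n=\deg(\frn)$ and write
\[
\frac{\frn(s)-\frn(t)}{s-t}=\sum_{l=0}^{n-1}c_l(s)t^l,
\]
so that $c_l$ is monic of degree $n-1-l$. Let $E$ be a Drinfeld module of rank $r$ over $B$ with a coordinate, by which we identify $E(B)$ with $B$. For $P\in E[\frn](B)$, define
\[
F_P=\sum_{l=0}^{n-1}\Phi_{c_l}(P)\,t^l\in B_\frn.
\]
The coefficient of $t^{n-1}$ in $F_P$ is $P$.

\begin{lem}\label{LemF}
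The map $P\mapsto F_P$ is $A$-linear, and
\begin{equation}\label{EqnDiff}
a_1\sigma(F_P)+\cdots+a_r\sigma^r(F_P)=(t-\theta)F_P.
\end{equation}
If $P_1,\dots,P_r\in E[\frn](B)$ form a basis of $E[\frn]$, then $\det(\sigma^{j-1}(F_{P_m}))_{1\le j,m\le r}$ is a unit of $B_\frn$.
\end{lem}

\begin{proof}
Let $s$ act on $B_\frn$ by applying $\Phi_t$ to the coefficients. This commutes with $t$, and $F_P=\frac{\frn(s)-\frn(t)}{s-t}P$. Both $\frn(s)$ and $\frn(t)$ kill $P$, so $sF_P=tF_P$. This is (\ref{EqnDiff}). Since $F_{\Phi_t(P)}=sF_P$, it also gives the $A$-linearity.

An element of $B_\frn$ is a unit if and only if its norm to $B$ is a unit. For the last claim we may therefore take $B$ to be an algebraically closed field $k$. Put
\[
v_P=(F_P,\sigma(F_P),\dots,\sigma^{r-1}(F_P))\in k_\frn^r.
\]
Its coordinates over $k$ are $\Phi_{c_l}(P)^{q^j}$ for $0\le l<n$ and $0\le j<r$. As polynomials in $P$, they have the distinct degrees $q^{r(n-1-l)+j}<q^{rn}$. Hence no nonzero linear form vanishes on $v_P$ for all $q^{rn}$ points $P\in E[\frn](k)$, and the $v_P$ span $k_\frn^r$ over $k$. By $A$-linearity, $v_{P_1},\dots,v_{P_r}$ span it over $k_\frn$.
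\end{proof}

\begin{prop}\label{PropDet}
Let $E$ have rank two. Suppose that $C[\frn]$ has a basis $\zeta$ and $E[\frn]$ has a basis $P,Q$ over $B$, and let $b\in B$ satisfy $b^{q-1}=-a_2$. Put
\[
W=F_P\,\sigma(F_Q)-\sigma(F_P)\,F_Q.
\]
Then $bW/F_\zeta$ is a locally constant function with values in $(A/(\frn))^\times$.
\end{prop}

\begin{proof}
By Lemma \ref{LemF}, the elements $W$ and $F_\zeta$ are units, and $\sigma(F_\zeta)=(t-\theta)F_\zeta$. Substituting $a_2\sigma^2(F)=(t-\theta)F-a_1\sigma(F)$ for $F=F_P,F_Q$ gives
\[
a_2\sigma(W)=\sigma(F_P)\,a_2\sigma^2(F_Q)-a_2\sigma^2(F_P)\,\sigma(F_Q)=-(t-\theta)W.
\]
As $b^q=-a_2b$, we obtain $\sigma(bW)=(t-\theta)bW$. So the unit $bW/F_\zeta$ is fixed by $\sigma$.
\end{proof}

\subsection{Artin--Schreier equations with simple poles}\label{SubsecAS}

Let $k$ be an algebraically closed field over $A[1/\frn]$ and let $K=k((w))$. Denote by $K^\AS\subseteq K^\sep$ the field generated over $K$ by the roots of all equations $y^p-y=f$ in which $f\in K$ has at most a simple pole. Differentials on $K$ and on its finite extensions are understood to be continuous differentials over $k$.

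\begin{lem}\label{LemAS}
\leavevmode
\begin{enumerate}
\item If $\xi^q-\xi=f\in w^{-1}k[[w]]$, then $\xi\in K^\AS$.
\item Let $L\subseteq K^\AS$ be a finite extension of $K$. Then a differential of order $-2$ on $K$ has order $-2$ on $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $c\in\bF_q$, the element $y_c=c\xi+(c\xi)^p+\cdots+(c\xi)^{q/p}$ satisfies $y_c^p-y_c=cf$, so it lies in $K^\AS$. An automorphism of $K^\sep/K^\AS$ sends $\xi$ to $\xi+a$ for some $a\in\bF_q$. It fixes each $y_c$, so $\mathrm{Tr}_{\bF_q/\bF_p}(ca)=0$ for all $c$. Hence $a=0$.

(2) We use induction on $[L:K]$. If $L\ne K$, Artin--Schreier theory gives $y\in L\setminus K$ with $y^p-y=f\in w^{-1}k[[w]]$. By Hensel's lemma, $f$ does have a pole. So $K'=K(y)$ is totally ramified of degree $p$, and $y$ has a simple pole in $K'$. The differential $df=-dy$ thus has order $-2$ on both $K$ and $K'$. Every differential of order $-2$ on $K$ is a unit multiple of it, which proves the claim for $K'$.

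Any $g\in w^{-1}k[[w]]$ can be written as $c^pf+g_0$ with $c\in k$ and $g_0\in k[[w]]$. Then
\[
g-\bigl((cy)^p-cy\bigr)=(c-c^p)y+g_0
\]
has at most a simple pole in $K'$. Hence $K^\AS\subseteq(K')^\AS$, and the induction hypothesis applies to $L/K'$.
\end{proof}

\begin{prop}\label{PropTorsion}
Let $E_0$ be the Drinfeld module over $K$ with $\Phi_t=\theta+\tau-w^{q-1}\tau^2$. Then $K(E_0[\frn])\subseteq K^\AS$.
\end{prop}

\begin{proof}
Modulo $w$, the polynomial $\Phi_\frn$ is the separable polynomial $\Phi^C_\frn$. By Hensel's lemma, a basis $\zeta$ of $C[\frn](k)$ lifts to a root $P\in k[[w]]$ of $\Phi_\frn$. Since $F_P\equiv F_\zeta \bmod w$, the element $F_P$ is a unit of $k[[w]]_\frn$. In particular $P$ has annihilator $(\frn)$, so it belongs to a basis $P,Q$ of $E_0[\frn](K^\sep)$.

Proposition \ref{PropDet} with $b=w$ gives $W\in w^{-1}k_\frn$. Therefore $Z=F_Q/F_P$ satisfies
\[
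\sigma(Z)-Z=\frac{W}{F_P\,\sigma(F_P)}\in w^{-1}k[[w]]_\frn.
\]
By Lemma \ref{LemAS} (1), the coefficients of $Z$ lie in $K^\AS$. So do those of $F_Q=ZF_P$, and $Q$ is one of them.
\end{proof}

\section{Autoduality and extension across the cusps}\label{SecAD}

\subsection{Construction of the autoduality}

\begin{thm}\label{ThmAD}
Let $E$ be a Drinfeld module of rank two over an $A[1/\frn]$-scheme $S$. A $\Gamma_1^\Delta(\frn)$-structure $(\lambda,\mu)$ on $E$ determines a section $h\in H^0(S,\omega_E^{\otimes q+1})$ with $h^{q-1}=-\alpha_2$. Any such section defines an isomorphism $\AD:E\to E^D$, given locally by
\[
z^*=bz,\qquad\text{where } h=b\,(dz)^{\otimes q+1}.
\]
\end{thm}

\begin{proof}
\'Etale locally on $S$, choose a coordinate $z$, a basis $\zeta$ of $C[\frn]$, and a point $Q$ of $E[\frn]$ whose class modulo $\Img(\lambda)$ represents $\mu$. Then $P=\lambda(\zeta)$ and $Q$ form a basis of $E[\frn]$. The roots of $b^{q-1}=-a_2$ form an \'etale $\bF_q^\times$-torsor. By Proposition \ref{PropDet} and (\ref{EqnDelta}), there is exactly one root $b$ for which
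\[
bW/F_\zeta\quad\text{takes values in }\Delta.
\]

Replacing $\zeta$ by $a\zeta$ with $a\in(A/(\frn))^\times$ multiplies both $W$ and $F_\zeta$ by $a$. Replacing $Q$ by $\delta Q+aP$ with $\delta\in\Delta$ and $a\in A/(\frn)$ multiplies $W$ by $\delta$. Neither change affects $b$. Replacing $z$ by $uz$ multiplies $W$ by $u^{q+1}$, and hence $b$ by $u^{-q-1}$. So $b\,(dz)^{\otimes q+1}$ is independent of all choices, and descends to a section $h$ over $S$.

For any $h$ with $h^{q-1}=-\alpha_2$, the coefficient $b$ is a unit. Both $z^*$ and $bz$ are multiplied by $u^{-q}$ under a change of coordinate, so $\AD$ is a well-defined isomorphism of line bundles. From (\ref{EqnDual}), $b^q=-a_2b$ and $b^{q^2}=a_2^{q+1}b$, we get
\[
\Phi_t^{E^D}\circ b=\theta b-a_1a_2^{-1}b^q\tau+a_2^{-q}b^{q^2}\tau^2=b\circ\Phi_t^E.
\]
Thus $\AD$ is $A$-linear.
\end{proof}

From now on, $h\in H^0(Y,\omega^{\otimes q+1})$ is any section with $h^{q-1}=-\alpha_2$, and $b$ and $\AD$ are attached to it as above. The results below therefore apply both to the section just constructed and to Gekeler's $h$-function, which defines the autoduality in \cite{Ha_AD}.

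\subsection{Splitting of the Hodge filtration}

\begin{thm}\label{ThmHodge}
The formula $\rho(d/dz)=b\tau$ defines a section $\rho:\omega^\vee\to\cH$ of $\prjt$. The isomorphism $(i,\rho):\omega\oplus\omega^\vee\to\cH$ extends to an isomorphism
\[
\bar\omega\oplus\bar\omega^\vee\simeq\bar\cH.
\]
In particular, $i$ and $\prjt$ extend to a split exact sequence $0\to\bar\omega\to\bar\cH\to\bar\omega^\vee\to 0$.
\end{thm}

\begin{proof}
Replacing $z$ by $uz$ multiplies both $d/dz$ and $b\tau$ by $u^{-1}$, so $\rho$ is well defined. It is a section of $\prjt$ because
\[
\pi(b\tau)=b\frac{d}{dz^*}=\Lie(\AD)\left(\frac{d}{dz}\right).
\]
Thus $(i,\rho)$ makes $\bar\omega\oplus\bar\omega^\vee$ a locally free extension of $\cH$. In the coordinate of (C2), its lattice is $\sB\,i(dz)\oplus\sB\,b\tau$. It remains to compare this with (\ref{EqnLattice}).

We have $(b/x)^{q-1}=-a_2/x^{q-1}\in\sB^\times$. Since $\sB$ is integrally closed in $\sB[1/x]$, this gives $b\in x\sB^\times$. Moreover, $a_1\equiv 1$ and $xa_2^{-1}\,da_2/dx\equiv q-1=-1$ modulo $x$, so $\eta\in -(1+xR[[x]])\,x\tau$. Hence $\sB\eta=\sB\,x\tau=\sB\,b\tau$.
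\end{proof}

\subsection{The Kodaira--Spencer isomorphism}

\begin{thm}\label{ThmKS}
The map $\kappa$ extends to an isomorphism $\bar\omega^{\otimes 2}\to\Omega^1_{X/R}(2\Cusps)$.
\end{thm}

\begin{proof}
We have $\AD^*(dz^*)=b\,dz$ and $da_2/a_2=-db/b$. So (\ref{EqnKS}) becomes
\begin{equation}\label{EqnKappa}
\kappa\bigl((dz)^{\otimes 2}\bigr)=\frac1b\left(da_1-a_1\frac{da_2}{a_2}\right)=\frac{d(a_1b)}{b^2}.
\end{equation}
Let $k$ be an algebraically closed field over $R$.

First we check that $\kappa$ has no zero on $Y$. Suppose that the form (\ref{EqnKappa}) kills a tangent vector $v\in Y_k(k[\vep])$ at a point $y$. This means that there is $c\in k$ with $v^*a_j=(1+c\vep)a_j(y)$ for $j=1,2$. The unit $u=1-c\vep$ satisfies $u^q=1$, so in the coordinate $uz$ the coefficients of $v^*E_\univ$ are the constants $a_j(y)$. The level structure is then constant too, because the scheme of level structures is \'etale. Hence $v=0$. As $Y$ is smooth of relative dimension one and $k$ is arbitrary, $\kappa$ is an isomorphism on $Y$.

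Now regard $\kappa$ as a rational section of $\Omega^1_{X/R}\otimes\bar\omega^{\otimes -2}$ on the regular scheme $X$. Its divisor is $\sum m_DD$, where $D$ runs over the components of $\Cusps$. We must show that $m_D=-2$. Since $D$ is finite \'etale over $R$, its fiber $D_k$ is nonempty and reduced. So $m_D$ is the order of $\kappa$ on the smooth curve $X_k=X\times_R\Spec(k)$ at any point $\xi\in D_k$. Let $\cO_L$ be the completed local ring of $X_k$ at $\xi$, and let $L$ be its fraction field.

Every unit of $\cO_L$ is a $(q-1)$-st power. By (\ref{EqnAlpha}), we can therefore choose a coordinate $z$ on $E_\univ|_L$ such that $dz$ generates $\bar\omega\otimes\cO_L$ and $a_1=1$. Let $w\in L^\times$ be the value of $b$ in this coordinate. Since $j=-w^{1-q}$ has a pole at $\xi$, the element $w$ lies in the maximal ideal of $\cO_L$. Thus $L$ is a finite extension of $K=k((w))$, and $E_\univ|_L=E_0|_L$ with $E_0$ as in Proposition \ref{PropTorsion}. Formula (\ref{EqnKappa}) remains valid in this coordinate, because replacing $z$ by $uz$ with $u\in L^\times$ multiplies $a_1b$ by the $q$-th power $u^{-2q}$, and hence both sides by $u^2$. It reads
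\[
\kappa\bigl((dz)^{\otimes 2}\bigr)=\frac{dw}{w^2}.
\]
By Lemma \ref{LemAS} (2), it now suffices to embed $L$ into $K^\AS$ over $K$.

The level structures on $E_0$ form a finite \'etale $K$-scheme. It is split by $K^\AS$, by Proposition \ref{PropTorsion} and because $C[\frn]$ is constant over $k$. So the universal level structure on $E_0|_L$ is defined over an intermediate field $L'$ of $L/K$ which embeds into $K^\AS$ over $K$. The classifying morphism $\Spec(L)\to Y_k$ then factors through $\Spec(L')$. Hence $L'$ contains the fraction field of $\cO_{X_k,\xi}$, which is dense in $L$. Being finite over $K$, the field $L'$ is complete. Therefore $L'=L$.
\end{proof}

\subsection{The de Rham pairing}

\begin{thm}\label{ThmPair}
There is a perfect alternating $\cO_X$-bilinear form on $\bar\cH$ which induces the canonical pairing $\bar\omega\otimes\bar\omega^\vee\to\cO_X$ through the exact sequence of Theorem \ref{ThmHodge}.
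\end{thm}

\begin{proof}
On $\bar\cH=\bar\omega\oplus\bar\omega^\vee$, put
\[
\langle(e,f),(e',f')\rangle=f'(e)-f(e').
\]
This form is alternating. It is perfect, since its matrix in a local generator of $\bar\omega$ and the dual generator is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Finally, $\langle(e,0),(e',f')\rangle=f'(e)$.
\end{proof}

\begin{rmk}
On $Y$, this is the arithmetic de Rham pairing of \cite[\S5.6]{Ha_AD}. The latter is the alternating form with $\langle\tau,\tau^2\rangle=b^{-q}$, so it also satisfies $\langle i(dz),b\tau\rangle=-a_2b^{1-q}=1$.
\end{rmk}

\end{document}
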